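\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\En}{\mathcal E}
\newcommand{\Gl}{\mathcal G}
\newcommand{\Hs}{\mathcal H}
\newcommand{\tp}{\mathsf T}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\asinh}{\operatorname{arsinh}}

\title{Large Squares Have the Most Domino Tilings\\ Among Regions Without Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all large $n$, the $2n\times2n$ square has more domino tilings than any other region of the same area without holes. For every even area we find the maximal number of tilings up to a constant factor, and we show that the perimeter of a maximizer exceeds the minimum by a bounded amount. These results follow from an upper bound that is asymptotically exact for squares and decays exponentially in the excess perimeter. The proof combines a closed-walk comparison of Laplacian determinants with a new inequality, valid at every size, that bounds the tiling count of a region by those of four regions made of $2\times2$ blocks.
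\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which region made of $N$ unit cells has the most domino tilings? A large rectangle of even area has $\exp(GN/\pi+o(N))$ tilings, where $G$ is Catalan's constant \cite{Kasteleyn,TF}. No macroscopic shape has a higher exponential rate, and many shapes have the same one \cite{CKP}. The answer therefore depends on the boundary, whose effect is sensitive to the parity of every side.

A \emph{region} is a finite set $R\subset\Z^2$ of cells. It is \emph{hole-free} if every cell enclosed by a cycle of adjacent cells of $R$ belongs to $R$. Every simply connected polyomino is hole-free; disconnected regions are also allowed. Let $Z(R)$ count the domino tilings of $R$, let $\per(R)$ be its perimeter, and for even $N$ set
\[
M_N=\max\{Z(R):R\text{ hole-free},\ |R|=N\}.
\]

The square is the natural candidate; Khovanova \cite{Khovanova} records this expectation for the comparison with rectangles. Zhang \cite{Zhang} recently solved the analogous problem for spanning trees. Through Temperley's bijection \cite{KPW}, that result compares domino regions whose corners all have one prescribed parity. The even square is not such a region, and a general region does not correspond to a spanning-tree problem. We know of no earlier result that identifies the best shape, or the term of order $\sqrt N$ in $\log M_N$, when the parities are unrestricted.

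\subsection{The maximizing regions}

\begin{theorem}[Square maximality]\label{thm:square}
For all sufficiently large $n$, the $2n\times2n$ square has strictly more domino tilings than every other hole-free region with $4n^2$ cells.
\end{theorem}

To describe the other areas, put
\[
\beta=\log(1+\sqrt2)-\frac{2G}{\pi}=0.2982\ldots,
\qquad
C_\square=2(\sqrt2-1)e^{G/\pi}=1.1088\ldots.
\]

\begin{theorem}\label{thm:order}
As $N\to\infty$ through even integers,
\[
\log M_N=\frac{G}{\pi}N-\beta\sqrt N+O(1),
\]
and every maximizer has perimeter $4\sqrt N+O(1)$.
\end{theorem}

We do not treat regions with holes, and we do not compute the threshold in Theorem~\ref{thm:square}.

\subsection{Quantitative stability}

Both theorems come from one inequality. Every region satisfies $\per(R)\ge4\sqrt{|R|}$, and each further unit of perimeter costs a fixed factor in the bound.

\begin{theorem}\label{thm:main}
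There is an absolute constant $c>0$ such that, uniformly over hole-free regions $R$ with $N\to\infty$ cells,
\[
Z(R)\le\bigl(C_\square+o(1)\bigr)
\exp\Bigl(\frac G\pi N-\beta\sqrt N-c\,\bigl(\per(R)-4\sqrt N\bigr)\Bigr).
\]
Even squares attain the bound asymptotically, so $\beta$ and $C_\square$ are optimal.
\end{theorem}

\subsection{The doubling inequality}

The first step removes the dependence on parities without any loss for even rectangles. For $u\in\{0,1\}^2$, let $R_u=\{v\in\Z^2:2v+u\in R\}$. Write $U^\square$ for the region obtained from $U$ by expanding every cell into a $2\times2$ block.

\begin{theorem}\label{thm:doubling}
Every hole-free region $R$ satisfies
\[
Z(R)^4\le\prod_{u\in\{0,1\}^2}Z\bigl(R_u^\square\bigr).
\]
\end{theorem}

\subsection{The determinant comparison}

The tiling count of a block region is at most a Laplacian determinant with Dirichlet conditions on its north and east sides and Neumann conditions on the others. We expand this determinant in closed walks and count the rectangular windows that fit in the region. The bulk term depends only on the area, and the remainder is controlled by the row and column intervals.

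The resulting bound is accurate only where the boundary faces north-east. We therefore cut the region into pieces and orient each piece separately. A coercivity property of the Kasteleyn matrix controls the effect of a cut in an arbitrary block region. Cutting along a fine grid shows that a good competitor is nearly square. Cutting along two well-chosen lines then gives the bound with error $o(1)$.

\subsection{Proof ingredients and related work}

The central analytic idea is taken from Zhang \cite{Zhang}: closed walks are charged, through their bounding windows, to row and column intervals, and an integer defect with positive cost must vanish at a maximizer. Tapp \cite{Tapp} gave earlier boundary-sensitive bounds for spanning trees of grid graphs. Precise asymptotics are known for fixed shapes, namely rectangles \cite{Ferdinand} and Temperleyan rectilinear polygons \cite{Kenyon}. Mixed boundary conditions for dimers are studied by Russkikh \cite{Russkikh}.

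The proof of Theorem~\ref{thm:doubling} redistributes the paths in a superposition of two matchings. This device underlies Kuo's condensation \cite{Kuo} and the Temperley--Lieb inequalities of Skandera, Rhoades--Skandera and Lam \cite{Skandera,RS,Lam}. The new point is to apply it to a region and its translate by one row. The coercivity estimate is a discrete form of the energy method for symmetric positive systems \cite{Friedrichs}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:doubling} proves the doubling inequality. Sections~\ref{sec:walks}--\ref{sec:sharp} bound the tiling count of a block region, and Section~\ref{sec:proofs} deduces the main theorems. The appendix contains the explicit calculations for rectangles and strips.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural and implied constants are absolute. We use
\[
h=\frac{4G}\pi,\qquad \alpha=\log(1+\sqrt2),\qquad \beta=\alpha-\frac h2,\qquad \kappa=\log\frac43-(h-\alpha).
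\]
Since $h<1.1663$, $\alpha>0.8813$ and $\log(4/3)>0.2876$, the constant $\kappa=0.0028\ldots$ is positive. We prove Theorem~\ref{thm:main} with $c=\kappa/16$.

\subsection{Solid graphs and runs}

A \emph{grid graph} $\Gamma$ is a finite subgraph of the square lattice, not necessarily induced or connected. It has $|\Gamma|$ vertices and $Z(\Gamma)$ perfect matchings, with $Z(\varnothing)=1$. We identify a region with its induced graph. A grid graph is \emph{solid} if it contains every lattice vertex and edge enclosed by one of its cycles. Thus hole-free regions are solid.

Let $\overline\Gamma$ be the square complex obtained by filling each unit square whose four sides lie in $\Gamma$. Then $\Gamma$ is solid if and only if $\overline\Gamma$ has connected complement. By Euler's formula, this holds if and only if the Euler characteristic of $\overline\Gamma$ equals its number of components.

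A \emph{run} is a maximal horizontal or maximal vertical path, possibly a single vertex. Each vertex lies in one run of each direction. A run has two \emph{ends}, each consisting of an extreme vertex and the direction of its missing edge. Write $r(\Gamma)$ for the number of runs and $\partial\Gamma$ for the set of vertices of degree less than four. If $\Gamma$ occupies $p$ columns and $q$ rows, then
\begin{equation}\label{eq:iso}
r(\Gamma)\ge p+q\ge2\sqrt{pq}\ge2\sqrt{|\Gamma|}.
\end{equation}
For a region, $\per(R)=2r(R)$. An $a\times b$ \emph{box} is a translate of the induced graph $Q_{a,b}$ on $\{1,\dots,a\}\times\{1,\dots,b\}$.

\subsection{Block expansions and the Kasteleyn matrix}

The \emph{block expansion} $\Gamma^\square$ replaces each vertex of $\Gamma$ by a four-cycle with cells SW, SE, NW, NE, and each edge by two parallel edges. Put
\[
z(\Gamma)=Z(\Gamma^\square),\qquad \En(\Gamma)=h|\Gamma|-\log z(\Gamma).
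\]
Both are invariant under lattice isometries.

For $i=1,2$, let $(S_if)(v)=f(v+e_i)$ if the edge from $v$ to $v+e_i$ lies in $\Gamma$, and let it be zero otherwise. Set $X=I-S_1$, $Y=I-S_2$, and
\[
K=\begin{pmatrix}X&-Y^\tp\\ Y&X^\tp\end{pmatrix}.
\]
Index the two block rows by the SE and NW cells, and the two block columns by the SW and NE cells. Then $K$ is a signed bipartite adjacency matrix of $\Gamma^\square$, and the signs around each unit square have product $-1$. If $\Gamma$ is solid, all bounded faces of $\Gamma^\square$ are unit squares, so Kasteleyn's theorem \cite{Kasteleyn67} gives $z(\Gamma)=|\det K|$. The symmetric part of $K$ is positive definite. Hence
\[
z(\Gamma)=\det K>0.
\]

\subsection{Rectangular counts}

For $0\le\theta\le2\pi$, let $\gamma(\theta)=2\asinh\sin(\theta/2)$. This function has mean $h$ and satisfies
\[
2\sinh(\gamma/2)=2\sin(\theta/2),\qquad 2\cosh\gamma=4-2\cos\theta .
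\]
On $[0,\pi]$ we have $\theta/2\le\gamma\le\theta$. The following expansion is due to Ferdinand \cite{Ferdinand}; the appendix recalls its proof.

\begin{lemma}\label{lem:rect}
There is a continuous function $\phi$ on $(0,\infty)$, with $\phi(1)=\log C_\square$, such that
\[
\En(Q_{a,b})=\beta(a+b)-\phi(a/b)+o(1)
\]
as $a,b\to\infty$, uniformly for $a/b$ in a compact subset of $(0,\infty)$.
\end{lemma}

\section{Doubling removes parity}\label{sec:doubling}

Superposing a graph with its translate by one row leaves unmatched ends only at the tops and bottoms of the vertical runs. Reassigning these ends produces two graphs whose rows come in equal pairs. A second application pairs the columns.

\subsection{Sampling alternate rows}

Two vertical runs of $\Gamma$ are \emph{joined} if an edge connects them. Contract each vertical run to a point, and each maximal stack of consecutive parallel horizontal edges to one edge. The resulting multigraph has the same Euler characteristic and number of components as $\overline\Gamma$. Thus $\Gamma$ is solid exactly when this multigraph is a forest.

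We may therefore \emph{saturate} a solid graph by adding all horizontal lattice edges between joined runs. This preserves solidity and cannot decrease $Z$.

For a saturated solid graph $\Gamma$ and $\varepsilon\in\{0,1\}$, define $\Gamma_\varepsilon$ as follows. It has a vertex $(x,j)$ for each vertex $(x,2j+\varepsilon)$ of $\Gamma$. Two lattice neighbors are adjacent when the corresponding vertices of $\Gamma$ lie in the same vertical run or in joined runs. Its joins form a subforest of those of $\Gamma$, so it is solid. Let $D\Gamma_\varepsilon$ be the solid graph obtained by replacing each vertex by a vertical pair and each horizontal edge by two parallel edges.

\begin{lemma}\label{lem:rows}
Every saturated solid graph satisfies $Z(\Gamma)^2\le Z(D\Gamma_0)\,Z(D\Gamma_1)$.
\end{lemma}

\begin{proof}
Build a graph $\widehat\Gamma$ by extending each vertical run $\{x\}\times[a,b]$ to a path $\{x\}\times[a,b+1]$, keeping different paths disjoint. For each pair of joined runs, connect the two paths at all their common heights. The vertices at heights $a$ and $b+1$ are the lower and upper \emph{terminals} of the path. Deleting all upper terminals leaves $\Gamma$, and deleting all lower terminals leaves its translate.

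Give the lower terminal the label $a\bmod2$, and the upper terminal the label $b\bmod 2$. Keeping the nonterminals and the terminals with label $\varepsilon$ leaves a copy of $D\Gamma_\varepsilon$. Indeed, the remaining vertices of the path form the pairs $\{y,y+1\}$ with $a\le y\le b$ and $y\equiv\varepsilon$.

Define the \emph{type} of a terminal as its label plus the sum of its coordinates, modulo two. In column $x$, lower terminals have type $x$ and upper terminals have type $x+1$. Moving each terminal slightly toward its run gives a plane drawing of $\widehat\Gamma$. Because the joins form a forest, a thin neighborhood of a component, with the squares between joined paths filled in, is a disc. Its boundary passes once around each terminal.

Follow this boundary clockwise. Between consecutive terminals it stays in one strip between adjacent columns. At an upper terminal in column $x$ it moves from the strip $x-\frac12$ to the strip $x+\frac12$, and at a lower terminal it moves the other way. The strip entered thus determines the type, and its index changes by one at each terminal. Hence the types alternate around the disc.

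Let $\Omega$ be the set of edge multisets of $\widehat\Gamma$ with degree one at the terminals and degree two elsewhere. Each $\omega\in\Omega$ consists of doubled edges, some number $k(\omega)$ of even cycles, and paths pairing the terminals. The terminals on either side of a path are paired among themselves, so they are even in number. Therefore every path joins terminals of opposite types. Equivalently, its length is odd exactly when its two labels agree.

Each path consequently has a unique alternating coloring by $0$ and $1$ in which the end edges carry the labels of their terminals. So $\omega$ splits in exactly $2^{k(\omega)}$ ways into perfect matchings of $D\Gamma_0$ and $D\Gamma_1$. It splits in at most $2^{k(\omega)}$ ways into perfect matchings of $\Gamma$ and its translate. Every pair of matchings of either kind has its union in $\Omega$, and summing over $\omega$ proves the lemma.
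\end{proof}

\subsection{The four sublattices}

The next statement implies Theorem~\ref{thm:doubling}, since adding edges cannot decrease a matching count.

\begin{proposition}\label{prop:four}
Let $R$ be a hole-free region with $N$ cells. There are solid graphs $\Gamma_u$ with vertex sets $R_u$, for $u\in\{0,1\}^2$, such that
\[
Z(R)^4\le\prod_u z(\Gamma_u),\qquad
\sum_u|\Gamma_u|=N,\qquad
\bigl||\Gamma_u|-N/4\bigr|\le r(R).
\]
If every run of $R$ has at least two cells, then $\sum_u r(\Gamma_u)\ge r(R)+2\sqrt N$.
\end{proposition}

\begin{proof}
An induced graph is saturated, so Lemma~\ref{lem:rows} applies to $R$. Apply the lemma again to each of the two resulting graphs, with the axes exchanged and after saturating the horizontal runs. These runs come in equal pairs, so horizontal saturation and sampling commute with $D$. The four resulting graphs are therefore block expansions of solid graphs on the sets $R_u$.

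The two parity classes of a run differ in size by at most one. Hence any two sets $R_u$ differ in size by at most $r(R)$.

For the last assertion, consider a column of $R$ with $k\ge1$ runs. Each run meets both parity classes. Each of the $k-1$ gaps contains a missing cell, which separates the neighboring runs in its own parity class. The column therefore contributes at least $2+(k-1)$ vertical runs to the graphs $\Gamma_u$. Sum over columns and rows, and use $p+q\ge2\sqrt N$ from \eqref{eq:iso}.
\end{proof}

\section{Closed walks and window counts}\label{sec:walks}

We now bound $z(\Gamma)$ by a determinant whose closed-walk expansion has nonnegative terms. Throughout this section, $\Gamma$ is a solid graph in the quadrant $\{x\ge1,\ y\ge1\}$, with adjacency matrix $A$. Let $r'(\Gamma)$ count the vertical runs that do not reach the row $y=1$ together with the horizontal runs that do not reach the column $x=1$.

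\subsection{A Laplacian bound}

Put $W=A+\diag(\mathbf 1_{x=1}+\mathbf 1_{y=1})$. A \emph{Young diagram} is the induced graph on a finite lower ideal of the quadrant.

\begin{lemma}\label{lem:laplace}
The matrix $4I-W$ is positive definite, and
\[
z(\Gamma)\le(3/4)^{r'(\Gamma)}\det(4I-W).
\]
Equality holds for Young diagrams.
\end{lemma}

\begin{proof}
In each of the two block columns of $K$, every row has at most one entry $1$, at most one entry $-1$, and no other nonzero entry. Their minors therefore lie in $\{0,\pm1\}$. By Laplace expansion, $\det K$ is at most the number of nonzero maximal minors of the first block column. By Cauchy--Binet, this number is $\det\Delta$, where $\Delta=X^\tp X+Y^\tp Y$.

We have $\Delta=4I-W-\diag(k)$, where $k(v)$ counts the missing south and west edges at $v$ that do not leave the quadrant. Thus $\sum_vk(v)=r'(\Gamma)$. Since $\Delta$ is positive definite, so is $4I-W$, and the diagonal entries of $(4I-W)^{-1}$ are at least $1/4$. Hadamard's inequality gives
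\[
\frac{\det\Delta}{\det(4I-W)}
=\det\bigl(I-k^{1/2}(4I-W)^{-1}k^{1/2}\bigr)
\le\prod_v\Bigl(1-\frac{k(v)}4\Bigr)\le(3/4)^{r'(\Gamma)}.
\]
For a Young diagram, $k=0$ and $X$ commutes with $Y$, so $\det K=\det\Delta$.
\end{proof}

The matrix $W$ is nonnegative with spectral radius below four. Hence
\begin{equation}\label{eq:expansion}
\log\det(4I-W)=|\Gamma|\log4-\sum_{\ell\ge1}\frac{\tr W^\ell}{\ell4^\ell}.
\end{equation}
The trace counts rooted closed walks in $\Gamma$ that may make a \emph{south pause} on the row $y=1$ or a \emph{west pause} on the column $x=1$. Give a walk of length $\ell$ the mass $1/(\ell4^\ell)$. Let $m_0(\Gamma)$, $m_S(\Gamma)$, $m_W(\Gamma)$ and $m_{SW}(\Gamma)$ be the total masses of walks with no pauses, only south pauses, only west pauses, and both kinds.

\subsection{Counting windows}

The same masses define two measures. The measure $\mu$ lives on closed walks in $\Z^2$, modulo translation. The measure $\nu$ lives on closed walks in the half-plane $y\ge1$ with at least one south pause, modulo horizontal translation. Let $w$ and $t$ be the numbers of columns and rows that a walk visits, and put
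\[
\zeta(i)=\sum_{k=1}^i\mu(w>k).
\]

\begin{lemma}\label{lem:masses}
The total masses of $\mu$ and $\nu$ are $\log4-h$ and $h/2$. The sequence $\zeta(i)$ increases to $h-\alpha$, and
\[
\mu(w>i)=O(i^{-2}),\qquad \nu(t>i)=O(1/i),\qquad \nu(w>i)=O(\log(2i)/i).
\]
\end{lemma}

The appendix proves this by diagonalizing strips. Let $\mathcal B(\Gamma)$ be the set of pairs $(i,j)$ for which $\Gamma$ contains an $i\times j$ box.

\begin{proposition}\label{prop:walk}
We have
\begin{equation}\label{eq:walk}
\begin{aligned}
\En(\Gamma)\ge{}& r'(\Gamma)\log\frac43-\sum_{\text{runs }\sigma}\zeta(|\sigma|)
+\sum_{(i,j)\in\mathcal B(\Gamma)}\mu(w>i,\,t>j)\\
&+m_S(\Gamma)+m_W(\Gamma)+m_{SW}(\Gamma),
\end{aligned}
\end{equation}
with equality for $\Gamma=Q_{a,b}$. In particular, every solid graph satisfies
\begin{equation}\label{eq:crude}
\En(\Gamma)\ge\kappa\,r(\Gamma).
\end{equation}
\end{proposition}

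\begin{proof}
Let $N_{i,j}$ count the $i\times j$ boxes in $\Gamma$, and put
\[
\chi_{i,j}=N_{i,j}-N_{i+1,j}-N_{i,j+1}+N_{i+1,j+1}.
\]
This is the Euler characteristic of the square complex
\[
\{\xi\in\mathbb R^2:\xi+[0,i-1]\times[0,j-1]\subset\overline\Gamma\}.
\]
Its complement is a union of translates of the complement of $\overline\Gamma$. Each translate is connected and contains all distant points, so the union is connected. Thus $\chi_{i,j}$ counts components: it is at least one for $(i,j)\in\mathcal B(\Gamma)$ and zero otherwise.

A walk without pauses has at least $N_{w,t}=\sum_{i\ge w,\,j\ge t}\chi_{i,j}$ translates in $\Gamma$. Therefore
\[
m_0(\Gamma)\ge\sum_{i,j}\chi_{i,j}\bigl[\log4-h-\mu(w>i)-\mu(t>j)+\mu(w>i,\,t>j)\bigr].
\]
Here $\sum_{i,j}\chi_{i,j}=|\Gamma|$. Also $\sum_j\chi_{i,j}=N_{i,1}-N_{i+1,1}$ counts the horizontal runs with at least $i$ vertices, and similarly for vertical runs. Substituting in \eqref{eq:expansion} and Lemma~\ref{lem:laplace} gives \eqref{eq:walk}. Every step is an equality for $Q_{a,b}$.

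For \eqref{eq:crude}, translate $\Gamma$ away from both axes, so that $r'=r$, and use $\zeta\le h-\alpha$.
\end{proof}

\section{Cutting along a line}\label{sec:cuts}

To apply Proposition~\ref{prop:walk} to pieces of a graph, we must know how many tilings are lost in a cut. Let $L$ be a line midway between adjacent columns or rows. Deleting the edges across $L$ splits a solid graph $\Gamma$ into solid graphs $\Gamma_-$ and $\Gamma_+$. Define
\[
\Gl_L(\Gamma)=\log\frac{z(\Gamma)}{z(\Gamma_-)z(\Gamma_+)}
=\En(\Gamma_-)+\En(\Gamma_+)-\En(\Gamma).
\]
By symmetry we take $L$ to be $x=\frac12$, with $\Gamma_+$ on its right. Let $\Hs$ be the set of heights of the cut edges.

\subsection{A uniform boundary estimate}

We view $K$ as an operator on functions $\psi=(f,g)$ from the vertices to $\mathbb R^2$.

\begin{lemma}\label{lem:coercive}
For every grid graph $\Gamma$, the submatrix of $K^{-1}$ indexed by $\partial\Gamma$ has operator norm at most $3$.
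\end{lemma}

\begin{proof}
Let $J(f,g)=(g,-f)$. The symmetric parts of $K$ and $JK$ act on each component as $(X+X^\tp)/2$ and $(Y+Y^\tp)/2$. Hence
\[
2\langle\psi,(I+J)K\psi\rangle
=\sum_{uv\in\Gamma}|\psi(u)-\psi(v)|^2+\sum_v(4-\deg v)|\psi(v)|^2
\ge\sum_{v\in\partial\Gamma}|\psi(v)|^2.
\]
If $K\psi$ is supported on $\partial\Gamma$, the left side is at most $2\sqrt2\,\|\psi|_{\partial\Gamma}\|\,\|K\psi\|$.
\end{proof}

\subsection{Response matrices}

Let $K_\pm$ be the Kasteleyn matrices of $\Gamma_\pm$. For $y\in\Hs$, let the $y$-th columns of $P$ and $P^*$ be the unit vectors at the NW and SW cells of the block $(1,y)$. Put $T_+=(P^*)^\tp K_+^{-1}P$. Let $T_-$ be the submatrix of $K_-^{-1}$ with rows at the NE cells and columns at the SE cells of the blocks $(0,y)$, $y\in\Hs$.

The cut removes two entries $-1$ from $K$ for each $y\in\Hs$. Sylvester's determinant identity gives
\begin{equation}\label{eq:glue}
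\Gl_L(\Gamma)=\log\det(I-T_-T_+).
\end{equation}
Two symmetries follow from the form of $K$. A half-turn conjugates $K$ by $\diag(I,-I)$, so $-T_-$ is the matrix $T_+$ of the rotated piece. A reflection in a horizontal line transposes $K_+$ and exchanges $P$ with $P^*$.

Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. If the rows of a matrix $\Psi$ are indexed like those of $K_+$, let $|\Psi(v)|$ be the Hilbert--Schmidt norm of its two rows at the vertex $v$.

\begin{lemma}\label{lem:trial}
\begin{enumerate}
\item Suppose that $\Xi=K_+\Psi-P$ and $\Xi^*=K_+^\tp\Psi^*-P^*$ vanish off $\partial\Gamma_+$. Then $T_+^0=(P^*)^\tp\Psi$ satisfies
\[
\|T_+-T_+^0\|_1\le\sum_v|\Psi^*(v)|\,|\Xi(v)|+3\|\Xi^*\|_2\|\Xi\|_2 .
\]
\item If $\|T^0_\pm\|\le1$ and $-T_-^0T_+^0$ is symmetric and positive semidefinite, then
\[
\Gl_L(\Gamma)\le\log\det(I-T_-^0T_+^0)+3\|T_--T_-^0\|_1+3\|T_+-T_+^0\|_1 .
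\]
\end{enumerate}
\end{lemma}

\begin{proof}
Substitution gives
\[
T_+=T_+^0-(\Psi^*)^\tp\Xi+(\Xi^*)^\tp K_+^{-1}\Xi .
\]
Split the middle term according to the vertex $v$, and apply Lemma~\ref{lem:coercive} to the last term. This proves the first part.

The same lemma gives $\|T_\pm\|\le3$. Since $\|(I-T_-^0T_+^0)^{-1}\|\le1$, the second part follows from \eqref{eq:glue} and the inequality $|\det(I+M)|\le\exp\|M\|_1$.
\end{proof}

We construct $\Psi$ from solutions of the lattice equations
\begin{equation}\label{eq:bulk}
f(v)-f(v+e_1)=g(v)-g(v-e_2),\qquad
f(v)-f(v+e_2)=g(v-e_1)-g(v),
\end{equation}
imposed at all $v$ with $x\ge1$. Suppose that $(f_y,g_y)$ solves \eqref{eq:bulk} and that $g_y(0,y')=\delta_{yy'}$ for $y,y'\in\Hs$. Take its restriction to $\Gamma_+$ as the $y$-th column of $\Psi$. Then the entries of $\Xi$ at $v$ are signed sums of \emph{exterior values}, one for each end of a run of the uncut graph $\Gamma$ at $v$. These values are
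\begin{equation}\label{eq:ghost}
f_y(v+e_1),\qquad f_y(v+e_2),\qquad g_y(v-e_1),\qquad g_y(v-e_2)
\end{equation}
for an east, north, west and south end, respectively.

The same construction on the reflected graph gives $\Psi^*$, and on the rotated graph it gives $T_-^0$. Our hypotheses will be invariant under both symmetries, so it suffices to estimate $\Psi$ and $\Xi$.

\subsection{Comparison with a half-plane}

\begin{proposition}\label{prop:rough}
Every solid graph satisfies
\[
\Gl_L(\Gamma)\le\beta|\Hs|+O\Bigl(\sum_{v\in\partial\Gamma}\frac1{1+\dist(v,L)}\Bigr).
\]
\end{proposition}

\begin{proof}
The real functions
\[
(f_y,g_y)(x,y')=\frac1{2\pi}\int_0^{2\pi}e^{\mathrm i\theta(y'-y)}
\bigl(\mathrm ie^{-\mathrm i\theta/2}e^{-(x-1/2)\gamma},\ e^{-x\gamma}\bigr)\,d\theta
\]
solve \eqref{eq:bulk}, and $g_y(0,y')=\delta_{yy'}$. By Parseval's identity in $y$, both $|\Psi(v)|^2$ and $|\Xi(v)|^2$ are $O(1/x)$ at $v=(x,y')$. Moreover, $\Xi$ vanishes off $\partial\Gamma$. By Lemma~\ref{lem:trial}, the norms $\|T_\pm-T_\pm^0\|_1$ are within the stated error.

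Here $T_+^0$ is the compression to $\Hs$ of the convolution operator $\mathcal T$ with symbol $\mathrm ie^{-\mathrm i\theta/2}e^{-\gamma/2}$, and $T_-^0=-(T_+^0)^\tp$. Thus $I-T_-^0T_+^0$ is bounded above by the compression of $I+\mathcal T^\tp\mathcal T$, whose symbol is $1+e^{-\gamma}$. Fischer's inequality bounds the determinant of this compression by a product of Toeplitz determinants, one for each maximal interval of $\Hs$.

The symbol is positive and Lipschitz on the circle. Its logarithm equals $\frac12\log(6-2\cos\theta)-\gamma/2$, which has mean $\alpha-h/2=\beta$. For such a symbol, the strong Szeg\H{o} theorem \cite[Chapter 6]{Simon} says that the Toeplitz determinant of order $\ell$, divided by $e^{\beta\ell}$, has a finite limit. Each interval therefore contributes at most $\beta\ell+O(1)$. Finally, each interval has a vertex of $\partial\Gamma$ next to $L$ at its top height or the next one, so these constants are within the error as well.
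\end{proof}

\section{Many tilings force small perimeter}\label{sec:coarse}

We cut along a fine grid and orient each piece so that its better-connected walls become the axes. From now on we write $|\Gamma|=n^2$, where $n$ need not be an integer.

\begin{proposition}\label{prop:coarse}
If $\Gamma$ is solid, $n\ge2$, and $r(\Gamma)\le4\beta n/\kappa$, then
\[
\En(\Gamma)\ge2\beta n+\kappa\bigl(r(\Gamma)-2n\bigr)-O(n^{11/12}\log n).
\]
\end{proposition}

\begin{proof}
Put $m=\lceil n^{3/4}\rceil$ and $k=\lceil n^{1/3}\rceil$. Take vertical and horizontal lines at spacing $m$, with independent uniform offsets. They divide the lattice into $m\times m$ \emph{panels}, and they cut $O(n^2/m)$ edges on average. For a panel $\Pi$, let $\Gamma_\Pi$ be the part of $\Gamma$ inside it. Let $n_S,n_N,n_W,n_E$ count the edges of $\Gamma$ crossing its four walls, and let $s_\Pi$ be their sum.

\emph{The cuts.} Apply Proposition~\ref{prop:rough} successively to the $O(n)$ lines that cut an edge, vertical lines first. In the error terms, a vertex of $\partial\Gamma$ contributes $O(\log n/m)$ on average over the offsets. A vertex exposed by an earlier cut contributes the same amount: later parallel lines are at distance at least $m-1$, and perpendicular lines have an independent offset. Therefore
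\begin{equation}\label{eq:panels}
\En(\Gamma)\ge\sum_\Pi\Bigl(\En(\Gamma_\Pi)-\frac\beta2s_\Pi\Bigr)-\mathrm{err}_1,
\end{equation}
where $\mathrm{err}_1$ has mean $O((n+n^2/m)\log n/m)=O(n^{1/2}\log n)$.

\emph{The panels.} Reflect $\Pi$ so that $n_S\ge n_N$ and $n_W\ge n_E$, and identify it with $Q_{m,m}$. Call a vertex of $\Gamma$ in its bottom row or left column \emph{deep} if $\Gamma_\Pi$ contains the $k\times k$ box with lower-left corner at that vertex. A deep vertex of the bottom row is the lower-left corner of the bounding window of one translate of each walk with $w,t\le k$. It therefore contributes at least $h/2-O(\log k/k)$ to $m_S(\Gamma_\Pi)$. The same holds for the left column and $m_W$.

A vertex that is not deep lies next to a grid line, and lies either within $k$ of a perpendicular grid line or within $2k$ of $\partial\Gamma$. The mean number of such vertices is $O(n^2k/m^2+nk^2/m)$. A run that reaches an axis without a cut edge there has a vertex of $\partial\Gamma$ next to a grid line; the mean number of these is $O(n/m)$. Since $h/2-(h-\alpha)=\beta$, inequality \eqref{eq:walk} gives
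\[
\En(\Gamma_\Pi)\ge\kappa\bigl(r(\Gamma_\Pi)-n_S-n_W\bigr)+\beta(n_S+n_W)-\mathrm{err}_\Pi,
\]
where $\sum_\Pi\mathrm{err}_\Pi$ has mean
\[
O\Bigl(\frac{n^2\log k}{mk}+\frac{n^2k}{m^2}+\frac{nk^2}m\Bigr)=O(n^{11/12}\log n).
\]
Fix offsets for which the total error is at most its mean. Using \eqref{eq:panels} and $r(\Gamma)=\sum_\Pi(r(\Gamma_\Pi)-s_\Pi/2)$, we obtain
\begin{equation}\label{eq:variation}
\En(\Gamma)\ge\kappa r(\Gamma)+\frac{\beta-\kappa}2\sum_\Pi\bigl(|n_S-n_N|+|n_W-n_E|\bigr)-O(n^{11/12}\log n).
\end{equation}

\emph{The area.} Return to the original orientation. In each column of panels take the largest value of $n_S$, and let $a$ be the sum of these maxima. Define $b$ in the same way from rows of panels and $n_W$. The sum in \eqref{eq:variation} is at least $2(a+b)$.

In a panel, at most $n_Sn_W$ vertices have their vertical run entering through the south wall and their horizontal run entering through the west wall. Every other vertex lies on a run that starts in the panel. Hence $n^2\le ab+m\,r(\Gamma)$, and $a+b\ge2n-O(m)$. Substituting in \eqref{eq:variation} completes the proof.
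\end{proof}

\section{The sharp comparison near a square}\label{sec:sharp}

This section proves the bound for block regions.

\begin{theorem}\label{thm:block}
Uniformly over solid graphs with $n^2\to\infty$ vertices,
\[
\En(\Gamma)\ge2\beta n+\frac\kappa2\bigl(r(\Gamma)-2n\bigr)-\log C_\square-o(1).
\]
\end{theorem}

Fix
\[
\rho=n^{39/40},\qquad \lambda=n^{-1/80},\qquad \epsilon=\frac\kappa{16\beta}.
\]
If $r(\Gamma)>4\beta n/\kappa$, the theorem follows from \eqref{eq:crude}. Otherwise it follows from Proposition~\ref{prop:coarse} unless
\begin{equation}\label{eq:near}
r(\Gamma)\le2n+\rho^2/n,
\end{equation}
because $\rho^2/n=n^{19/20}$ dominates the error there. In the remaining case we compare $\Gamma$ with a box determined by one of its rows and one of its columns.

\subsection{Cores and defects}

A \emph{near-box} is a solid graph $\Gamma$ together with a box $B\subset\Gamma$, its \emph{core}, that has three properties. The sides of $B$ lie between $\epsilon n$ and $2n$; the graph lies within distance $O(\rho)$ of $B$; and only $O(\rho)$ runs miss $B$.

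\begin{lemma}\label{lem:core}
After translating its components, a solid graph with $n^2$ vertices that satisfies \eqref{eq:near} is a near-box whose core has sides $n+O(\rho)$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ occupies $p$ columns and $q$ rows. By \eqref{eq:iso} and \eqref{eq:near},
\[
p,q=n+O(\rho),\qquad pq-n^2=O(\rho^2),\qquad r(\Gamma)-p-q\le\rho.
\]
Thus all but $O(\rho)$ occupied rows consist of one run with at least $p-\rho$ vertices. Call these rows \emph{full}, and define full columns likewise. The left endpoints of two full rows differ by at most $\rho$, as do their right endpoints.

Choose two full columns near the two endpoints of a fixed full row, at distances between $2\rho$ and $O(\rho)$ inside it. Choose two full rows in the same way. These four runs contain the boundary cycle of a box $B$ with sides $n+O(\rho)$, and solidity gives $B\subset\Gamma$.

There are $2n-O(\rho)$ runs meeting $B$, so $O(\rho)$ runs miss it. The component containing $B$ spans at most $p$ columns and $q$ rows, so it lies within $O(\rho)$ of $B$. The other components have total width and height $O(\rho)$, and can be moved next to its bounding box. This changes neither $\En$ nor $r$.
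\end{proof}

A run of a near-box is \emph{regular} if it meets the core and is the only run along its row or column. The ends of all other runs are \emph{defects}; there are $O(\rho)$ of them. A cutting line $L$ is \emph{good} if it crosses the core at distance at least $\epsilon n$ from the two parallel sides, and
\begin{equation}\label{eq:load}
\sum_{\text{defects }d}\frac1{1+\dist(d,L)}\le\lambda.
\end{equation}
Summed over all lines crossing the core, the left side is $O(\rho\log n)$. So only $o(n)$ of these lines violate \eqref{eq:load}.

At most $(1+s)\lambda$ defects lie within distance $s$ of a good line. In particular, for large $n$, none is adjacent to it. The two columns beside a good vertical line are therefore single runs with the same span, and every edge between them is present.

\subsection{Comparison with a box across a cut}

\begin{lemma}\label{lem:sharpcut}
Let $L$ be a good vertical line of a near-box $\Gamma$. Let $Q$ be a box whose rows are the heights of the cut edges, and whose vertical sides are within $O(\rho)$ of those of the core. Then
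\[
\Gl_L(\Gamma)\le\Gl_L(Q)+o(1).
\]
\end{lemma}

\begin{proof}
Take $L$ to be $x=\frac12$ and $Q_+=Q_{a,b}$, so that $\Hs=\{1,\dots,b\}$. Let $\theta$ range over $(2j-1)\pi/(2b+1)$ for $1\le j\le b$. The vectors
\[
u_\theta(y)=\cos\bigl(\theta(y-\tfrac12)\bigr),\qquad v_\theta(y)=\sin(\theta y)
\]
form two orthogonal bases on $\Hs$, each with squared norms $(2b+1)/4$. Define
\[
(f_y,g_y)(x,y')=\frac4{2b+1}\sum_\theta v_\theta(y)
\left(\frac{\sinh((a+1-x)\gamma)}{\cosh((a+\frac12)\gamma)}u_\theta(y'),\
\frac{\cosh((a+\frac12-x)\gamma)}{\cosh((a+\frac12)\gamma)}v_\theta(y')\right).
\]
These functions solve \eqref{eq:bulk}, and $g_y(0,y')=\delta_{yy'}$ on $\Hs$. Their exterior values \eqref{eq:ghost} vanish on the north, east and south sides of $Q_+$. Thus $T_+^0$ is exactly the response matrix of $Q_+$. It sends $v_\theta$ to $s_\theta u_\theta$, where
\[
s_\theta=\frac{\sinh(a\gamma)}{\cosh((a+\frac12)\gamma)}\in(0,1).
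\]
The half-turn exchanges $u_\theta$ and $v_\theta$ up to a common sign. Hence $-T_-^0$ sends $u_\theta$ to a multiple of $v_\theta$ by a factor in $(0,1)$. The second part of Lemma~\ref{lem:trial} applies, with main term $\Gl_L(Q)$.

It remains to bound the trace norms. On $\Gamma_+$ we have $x\le a+O(\rho)$, so both hyperbolic ratios are $O(e^{-\theta x/4})$. Parseval's identity in $y$ and the estimate
\[
\frac1b\sum_\theta\theta^je^{-\theta x/2}=O(x^{-j-1})\qquad(j=0,2)
\]
give $|\Psi(v)|=O(x^{-1/2})$. We show that an end in column $x$ contributes $O(\eta\,x^{-1/2})$ to $|\Xi|$, with a factor $\eta\le1$ as follows.

\begin{itemize}
\item For a defect, take $\eta=1$.
\item Suppose that a regular vertical run ends at height $b+\delta$. Each of the $|\delta|$ rows between the two top heights meets exactly one of the columns $1$ and $x$. Such a row misses the core, so it has a defect between these columns. Hence $|\delta|\le(1+x)\lambda$. The exterior value contains the factor $|u_\theta(b+1+\delta)|=|\sin(\theta\delta)|\le\theta|\delta|$. Its norm is $O(|\delta|x^{-3/2})$, so we may take $\eta=\lambda$. South ends are treated in the same way, using $v_\theta$.
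\item A regular horizontal run ends in column $a+\delta$ with $\delta=O(\rho)$. The exterior value contains $\sinh(\delta\gamma)$ and again has norm $O(|\delta|x^{-3/2})$. We may take $\eta=\rho/n$.
\end{itemize}
The first part of Lemma~\ref{lem:trial} now bounds $\|T_+-T_+^0\|_1$ by a constant times the sum of $\eta/x$ over all ends. By \eqref{eq:load}, this sum is $O(\lambda+\lambda\log n+\rho/n)=o(1)$. The left piece is symmetric.
\end{proof}

\subsection{Comparison with a box in a quadrant}

Let $\Gamma$ be as in Lemma~\ref{lem:core}, with a good vertical line $L$ and a good horizontal line $L'$. Let $Q$ be the box whose rows are those of the edges cut by $L$, and whose columns are those of the edges cut by $L'$. The two lines define four quadrants.

\begin{lemma}\label{lem:quadrant}
Let $\Gamma'$ and $Q'$ be the parts of $\Gamma$ and $Q$ in one quadrant, reflected so that $Q'=Q_{a,b}$. Then
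\[
\En(\Gamma')\ge\En(Q')+\kappa\,r'(\Gamma')-o(1).
\]
\end{lemma}

\begin{proof}
The bottom row and left column of $\Gamma'$ coincide with those of $Q'$, so $r(\Gamma')=r'(\Gamma')+a+b$. The part of the core in this quadrant is a box $B'=Q_{a_0,b_0}$. Put $d=(a-a_0)+(b-b_0)=O(\rho)$. We subtract \eqref{eq:walk} for $B'$, where it is an equality, from \eqref{eq:walk} for $\Gamma'$.

The sum over $\mathcal B$ and the term $m_{SW}$ are at least as large for $\Gamma'$. Each run of $B'$ is lengthened by $O(\rho)$ in $\Gamma'$, which increases its value of $\zeta$ by $O(\rho/n^2)$. There are $r'(\Gamma')+d$ other runs. The sum of $\zeta$ therefore increases by at most
\begin{equation}\label{eq:zeta}
(h-\alpha)\bigl(r'(\Gamma')+d\bigr)+o(1).
\end{equation}

To compare $m_S$, let $\mathcal N(s)$ count the defects of $\Gamma$ within distance $s$ of $L'$. We claim that $\Gamma'$ contains the box with $\max\{a_0,a-\mathcal N(2j)\}$ columns and $j$ rows at the origin, whenever $1\le j\le b_0/3$.

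Since $\mathcal N(2j)<j$, some row $y\in[j,2j]$ has no defect. It is then a single run starting in column $1$. For $a_0<x\le a$, the vertical run from $(x,1)$ misses the core, so its upper end is a defect. At most $\mathcal N(2j)$ of these runs stop below height $y$. Hence some column $x$ with $\max\{a_0,a-\mathcal N(2j)\}\le x\le a$ has a run from height $1$ to height $y$. The rows $1,y$ and the columns $1,x$ contain a rectangular cycle, and solidity proves the claim.

A walk with $w\le a_0$ and $t\le b_0/3$ therefore has at least $a-a_0-\mathcal N(2t)$ more horizontal translates in $\Gamma'$ than in $B'$. By Lemma~\ref{lem:masses} and \eqref{eq:load},
\[
\int\mathcal N(2t)\,d\nu=\sum_{\text{defects }e}\nu\bigl(2t\ge\dist(e,L')\bigr)=O(\lambda).
\]
It follows that
\[
m_S(\Gamma')-m_S(B')\ge(a-a_0)\Bigl(\frac h2-O\Bigl(\frac{\log n}n\Bigr)\Bigr)-O(\lambda)=\frac h2(a-a_0)-o(1).
\]
The corresponding bound holds for $m_W$. Together with \eqref{eq:zeta}, these give
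\[
\En(\Gamma')-\En(B')\ge\kappa\,r'(\Gamma')+\beta d-o(1).
\]
Finally, $\En(Q')-\En(B')=\beta d+o(1)$ by Lemma~\ref{lem:rect}.
\end{proof}

\subsection{Averaging over the two lines}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We may assume \eqref{eq:near} and apply Lemma~\ref{lem:core}. Choose $L$, $L'$ and $Q$ as above, and now let $Q$ have size $a\times b$.

Both halves cut by $L$ are near-boxes. Their nonregular runs are pieces of nonregular runs of $\Gamma$, with ends at the same heights, so $L'$ is good for each half. Apply Lemma~\ref{lem:sharpcut} to the cut along $L$ and, with the axes exchanged, to the two cuts along $L'$. Then apply Lemma~\ref{lem:quadrant} to the four quadrants. Their values of $r'$ sum to $r(\Gamma)-a-b$, so
\[
\En(\Gamma)\ge\En(Q)+\kappa\bigl(r(\Gamma)-a-b\bigr)-o(1).
\]
Average over all good pairs of lines, and write $\bar a,\bar b$ for the mean side lengths. Put $s=\bar a+\bar b$ and $\xi=r(\Gamma)-s$. Since $a/b\to1$, Lemma~\ref{lem:rect} gives
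\begin{equation}\label{eq:avg}
\En(\Gamma)\ge\beta s+\kappa\xi-\log C_\square-o(1).
\end{equation}

To bound $s$ from below, mark the column to the right of each good vertical line and the row above each good horizontal line. There are $p$ marked columns and $q$ marked rows, with $p,q\ge(1-3\epsilon)n$, and all their intersections lie in the core. Let $r_v$ and $r_h$ count the vertical and horizontal runs. Then $r_v,r_h\le n+O(\rho)$, while $r_v\ge\bar a$ and $r_h\ge\bar b$. At most $(r_v-p)(r_h-q)$ vertices lie on no marked row or column. Therefore
\begin{align*}
n^2&\le p\bar b+q\bar a-pq+(r_v-p)(r_h-q)\\
&=\bar a\bar b+(r_v-\bar a)(r_h-q)+(r_h-\bar b)(\bar a-p)
\le\frac{s^2}4+4\epsilon n\xi .
\end{align*}
This implies $s\ge2n-8\epsilon\xi$. By the choice of $\epsilon$,
\[
\beta s+\kappa\xi-2\beta n-\frac\kappa2(s+\xi-2n)
=\Bigl(\beta-\frac\kappa2\Bigr)(s-2n)+\frac\kappa2\xi\ge0.
\]
Substituting in \eqref{eq:avg} proves the theorem.
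\end{proof}

\section{Square maximality and the extremal count}\label{sec:proofs}

The doubling inequality transfers Theorem~\ref{thm:block} to all hole-free regions. Integrality of the perimeter then identifies the square, and an explicit competitor handles the other areas.

\subsection{The perimeter bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $Z(R)>0$. Put $F(R)=hN/4-\log Z(R)$. We must prove
\begin{equation}\label{eq:goal}
F(R)\ge\beta\sqrt N+\frac\kappa8\bigl(r(R)-2\sqrt N\bigr)-\log C_\square-\eta(N)
\end{equation}
for a bounded function $\eta$ that tends to zero.

Suppose first that every run of $R$ has at least two cells. Proposition~\ref{prop:four} and \eqref{eq:crude} give
\[
4F(R)\ge\sum_u\En(\Gamma_u)\ge\kappa\,r(R).
\]
This proves \eqref{eq:goal} if $r(R)\ge8\beta\sqrt N/\kappa$. Otherwise $|\Gamma_u|=N/4+O(\sqrt N)$. The four sizes sum to $N$, so Taylor's formula gives $\sum_u\sqrt{|\Gamma_u|}=2\sqrt N-O(N^{-1/2})$. Theorem~\ref{thm:block} now yields
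\[
4F(R)\ge(2\beta-\kappa)\,2\sqrt N+\frac\kappa2\bigl(r(R)+2\sqrt N\bigr)-4\log C_\square-o(1),
\]
which is \eqref{eq:goal}.

Now suppose that a cell $v$ has no vertical neighbor, or no horizontal neighbor. Since $R$ is hole-free, no cycle passes through or encloses $v$. The edges at $v$ are therefore bridges, and by parity a bridge lies in all perfect matchings or in none. So the domino covering $v$ is forced. No cycle encloses either of its cells, and deleting it leaves a hole-free region with the same tiling count.

After $k$ such deletions we reach a possibly empty region $R^\circ$ of the first kind, with $N^\circ=N-2k$ cells. We have
\[
F(R)=F(R^\circ)+\frac{hk}2,\qquad r(R)\le r(R^\circ)+3k,\qquad \sqrt N-\sqrt{N^\circ}\le\frac{2k}{\sqrt N}.
\]
Thus, for large $N$, \eqref{eq:goal} holds for $R$ with $\eta(N)$ replaced by $\eta(N^\circ)-k/2$. Either $N^\circ\ge N/2$ or $k\ge N/4$, so this error is at most $o(1)$.

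Sharpness follows from Lemma~\ref{lem:rect} with $a=b$.
\end{proof}

\subsection{Uniqueness of the square}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Let $R$ have $4n^2$ cells and at least as many tilings as the square. By Lemma~\ref{lem:rect} and Theorem~\ref{thm:main}, the nonnegative integer $\per(R)-8n$ is $o(1)$. It vanishes for large $n$, so equality holds throughout \eqref{eq:iso}. Hence $R$ occupies $2n$ rows and $2n$ columns, contains all their intersections, and meets each of them in a single run. It is the square.
\end{proof}

\subsection{All even areas}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Theorem~\ref{thm:main}, both assertions follow once we exhibit a region with $F(R)\le\beta\sqrt N+O(1)$. Write $\lfloor N/4\rfloor=ab+k$, where $a=\lfloor\sqrt{\lfloor N/4\rfloor}\rfloor$ and $0\le k<a$. Then $a\le b\le a+2$. Let $\Lambda$ be the Young diagram obtained from $Q_{a,b}$ by adding a top row of length $k$. By Lemma~\ref{lem:laplace}, the expansion \eqref{eq:expansion} computes $\log z$ exactly for $Q_{a,b}$, $\Lambda$ and $Q_{a,b+1}$.

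In passing from $Q_{a,b}$ to $Q_{a,b+1}$, the total mass of closed walks increases by $a(\log4-h)+O(1)$, by Lemma~\ref{lem:rect}. The walks without pauses account for
\[
\int(a-w+1)_+\mathbf 1_{t\le b+1}\,d\mu\ge a(\log4-h)-\zeta(a)-a\,\mu(t>b+1)=a(\log4-h)-O(1).
\]
The new walks with pauses therefore have mass $O(1)$, and the same is true in the smaller graph $\Lambda$. A walk without pauses has at most $k$ translates in $\Lambda$ that visit the new row. Hence $\log z(\Lambda)\ge\log z(Q_{a,b})+hk-O(1)$, and
\[
\En(\Lambda)\le\En(Q_{a,b})+O(1)=\beta\sqrt N+O(1).
\]
Take $R=\Lambda^\square$, with one domino attached along its bottom side if $N\equiv2\pmod4$. This domino cannot decrease the tiling count.
\end{proof}

\section{Concluding Remarks}

For hole-free regions, the boundary cost of domino tilings is minimized by the square, and the comparison is precise enough to detect a single unit of perimeter.

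The most immediate question is whether holes can help. Our proof excludes them in two places: Lemma~\ref{lem:rows} needs all terminals of a component on one face, and Proposition~\ref{prop:walk} needs nonnegative Euler characteristics. It also remains to treat small $n$ and to find the exact maximizers for areas other than $4n^2$. The latter would require comparing the bounded costs of different corner notches, as is done for spanning trees in \cite{Zhang}.

\appendix
\section{Rectangles and strips}

Both calculations diagonalize the Laplacian in one direction and solve a three-term recurrence in the other.

\subsection{Proof of Lemma~\ref{lem:rect}}

For $Q_{a,b}$, the eigenvalues of $Y^\tp Y$ are $2\cosh\gamma_j-2$, where $\gamma_j=\gamma((2j-1)\pi/(2b+1))$ and $1\le j\le b$. Hence
\[
z(Q_{a,b})=\prod_{j=1}^b\frac{\cosh((a+\frac12)\gamma_j)}{\cosh(\gamma_j/2)} .
\]
These $b$ angles, their mirror images, and $\pi$ are the nodes of the midpoint rule on $[0,2\pi]$. Use $\gamma(\pi)=2\alpha$, $\gamma'(0)=-\gamma'(2\pi)=1$, and $4\cosh^2(\gamma/2)=6-2\cos\theta$. The Euler--Maclaurin formula gives
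\begin{align*}
\sum_j\gamma_j&=(b+\tfrac12)h-\alpha+\frac\pi{24b}+O(b^{-2}),\\
\sum_j\log\bigl(2\cosh(\gamma_j/2)\bigr)&=(b+\tfrac12)\alpha-\tfrac34\log2+o(1).
\end{align*}
The remaining factors $1+e^{-(2a+1)\gamma_j}$ converge by dominated convergence. The lemma follows with
\[
\phi(u)=\frac h4-\alpha+\frac34\log2+\frac{\pi u}{24}+\sum_{j\ge1}\log\bigl(1+e^{-(2j-1)\pi u}\bigr).
\]
The classical value $e^{\pi/24}\prod_{j\ge1}(1+e^{-(2j-1)\pi})=2^{1/4}$ of Weber's function gives $\phi(1)=h/4-\alpha+\log2=\log C_\square$.

\subsection{Proof of Lemma~\ref{lem:masses}}

Put $\theta_k=\pi k/(i+1)$. Apply \eqref{eq:expansion}, without pauses, to a box with $i$ columns and height tending to infinity. Per row, this gives
\[
\sum_{k=1}^i\gamma(\theta_k)=i\log4-\int(i-w+1)_+\,d\mu .
\]
Dividing by $i$ and letting $i\to\infty$ shows that $\mu$ has mass $\log4-h$. Since $\zeta(i)=\int\min\{i,w-1\}\,d\mu$, the trapezoidal rule gives
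\[
\zeta(i)=\sum_{k=1}^i\gamma(\theta_k)-ih=h-\alpha-O(1/i).
\]
The sequence $\mu(w>i)$ is nonincreasing and has tail sums $O(1/i)$, so it is $O(i^{-2})$.

Next consider a long horizontal strip with $j$ rows. In the mode $\theta$, allowing south pauses multiplies the determinant by
\[
1-\frac{\sinh(j\gamma)}{\sinh((j+1)\gamma)}
=(1-e^{-\gamma})\,\frac{1+e^{-(2j+1)\gamma}}{1-e^{-(2j+2)\gamma}} .
\]
The mean over $\theta\in[0,\pi]$ of the negative logarithm of this factor is $\nu(t\le j)$. We have $1-e^{-\gamma}=2\sin(\theta/2)e^{-\gamma/2}$, and $\log(2\sin(\theta/2))$ has mean zero. Thus $\nu$ has mass $h/2$. The bound $\gamma\ge\theta/2$ gives $\nu(t>j)=O(1/j)$.

Finally, the same calculation on a vertical half-strip with $i$ columns gives
\[
\int(i-w+1)_+\,d\nu=-\sum_{k=1}^i\log\bigl(1-e^{-\gamma(\theta_k)}\bigr)
=\frac{ih+\zeta(i)}2-\frac12\log(i+1),
\]
because $\prod_{k=1}^i2\sin(\theta_k/2)=\sqrt{i+1}$. Therefore
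\[
i\,\nu(w>i)\le\int\min\{i,w-1\}\,d\nu\le\frac12\log(i+1).
\]

\end{document}
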